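# The D'Adderio–Romero identity for arbitrary alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Adderio and Romero computed the commutator of the generating series of the operators $\Theta_{e_k}$ and $h_j^\perp$. We extend their theorem to all $\Theta_{s_\mu}$ and all $s_\lambda^\perp$. The commutator is the normally ordered plethystic exponential of one universal series, whose coefficients are integral Laurent polynomials symmetric in $q$, $t$ and $1/qt$. Its Delta-operator part is symmetric in three alphabets and is supported on a Kac–Moody root system. For alphabets with $m$ and $n$ letters, the formula is an ordered product exactly when $mn\le4$, and we give that product explicitly.

## 1. Introduction

### 1.1. Known results

Let $\Lambda$ be the ring of symmetric functions over $\mathbb F=\mathbb Q(q,t)$. As in [DR], put $M=(1-q)(1-t)$ and
$$\mathcal T_Uf[X]=f[X+U],\qquad \mathcal P_Zf=\mathrm{Exp}[ZX]f,$$
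$$\Delta_v\widetilde H_\mu=\mathrm{Exp}[-vB_\mu]\widetilde H_\mu,\qquad \nabla\widetilde H_\mu=(-1)^{|\mu|}T_\mu\widetilde H_\mu .$$
For alphabets $U=u_1+u_2+\cdots$ and $Z=z_1+z_2+\cdots$, set
$$\tilde\Theta(Z,v)=\Delta_v\mathcal P_{-Z/M}\Delta_v^{-1},\qquad \mathcal C(U,Z)=\tilde\Theta(Z,v)^{-1}\,\mathcal T_U\,\tilde\Theta(Z,v)\,\mathcal T_U^{-1}.$$
We have $\mathcal T_U=\sum s_\lambda[U]s_\lambda^\perp$ and $\tilde\Theta(Z,1)=\sum s_\mu[-Z]\Theta_{s_\mu}$. Thus $\mathcal C(U,Z)$ encodes the commutation of every skewing operator with every Theta operator. The main theorem of [DR] is the case of single letters:
$$\mathcal C(u,z)=\mathrm{Exp}\Big[\frac{uz(v-1)}M\Big]\Delta_{uzv}.\tag{1}$$

Its proof uses the five-term relation of Garsia and Mellit [GM]. That relation has since been extended to the elliptic Hall algebra and to skein algebras [Ze, Hu], to wreath Macdonald polynomials [RW], and to higher level [BCS]. D'Adderio, Interdonato, Iraci and Pagaria [DIIP] extend Theta operators to the Dyck path algebra and commute them with Neguț operators. Ekholm, Longhi, Park and Shende [ELPS, (11.8)] give a skein-valued Kronecker wall-crossing formula, a skein-theoretic relative of the case $mn=4$ below. To my knowledge, (1) has not previously been extended to arbitrary alphabets.

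### 1.2. New results

Put
$$q_1=q,\quad q_2=t,\quad q_3=1/qt,\qquad \kappa=(q_1-1)(q_2-1)(q_3-1),\qquad\sigma=q_1+q_2+q_3,$$
and $A=\mathbb Z[q^{\pm1},t^{\pm1}]$. All parameters are plethystic variables.

For each primitive $(i,j)\in\mathbb Z^2$, the elliptic Hall algebra gives a homomorphism $f\mapsto f[X_{i,j}]$ from $\Lambda$ to $\mathrm{End}(\Lambda)$; see §2. It is normalized by
$$\begin{gathered}f[X_{1,0}]=\text{multiplication by }f[-X/M],\qquad f[X_{-1,0}]=f^\perp,\\ f[X_{0,1}]\widetilde H_\mu=f[1/M-B_\mu]\widetilde H_\mu,\qquad f[X_{i,i+j}]=\nabla f[X_{i,j}]\nabla^{-1}.\end{gathered}\tag{2}$$

Introduce an alphabet $W_{a,b}$ of weight $(a,b)$ for each coprime pair $a,b\ge1$. Call a series in $U$, $Z$ and the $W_{a,b}$ *balanced* if each term of degree $(i,j)$ in $(U,Z)$ has weight $(i,j)$. Define a linear map $\mathcal N_v$ to operators by
$$\mathcal N_v\,f[W_{a,b}]=\begin{cases}\Delta_v\,f[v^a\kappa X_{b-a,a}]\,\Delta_v^{-1}&a<b,\\ f[1+v\kappa X_{0,1}]&a=b=1,\\ f[v^b\kappa X_{b-a,b}]&a>b.\end{cases}$$
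A product $\prod f_{a,b}[W_{a,b}]$ is sent to the product of these operators, with $a/b$ increasing from left to right.

**Theorem 1.** *There is a unique balanced series $\mathbb K$ over $\mathbb F$, without constant term, such that*
$$\boxed{\ \mathcal C(U,Z)=\mathcal N_v\,\mathrm{Exp}\Big[\frac{\mathbb K-q_3UZ}{\kappa}\Big].\ }\tag{3}$$
*In particular $\mathbb K$ is independent of $v$. Its Schur coefficients lie in $A$ and are symmetric in $q_1,q_2,q_3$.*

Both sides are coefficientwise polynomial in $v$. Setting $v=1$ gives a finite commutation formula for every $s_\lambda^\perp\Theta_{s_\mu}$.

Let $\mathbb D[U,Z,W]$ be obtained from $\mathbb K$ by setting $W_{1,1}=W$ and all other $W_{a,b}=0$. This is the part that consists of Delta operators. For weak compositions $\lambda,\mu,\nu$ of $N$, let $d(\lambda,\mu,\nu)$ be its coefficient of $u^\lambda z^\mu w^\nu$. Put $d=0$ if some entry is negative.

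**Theorem 2.**

(a) *$\mathbb D$ is invariant under all permutations of the alphabets $U,Z,W$.*

(b) *For $N=1$ we have $d=1$. For $N\ge2$, $d$ is unchanged when $N-\lambda_1-\mu_1-\nu_1$ is added to each of $\lambda_1,\mu_1,\nu_1$.*

(c) *We have $d(\lambda,\mu,\nu)=0$ whenever $\sum\lambda_i^2+\sum\mu_i^2+\sum\nu_i^2>N^2+2$.*

Now let $U$ have $m\ge1$ letters and $Z$ have $n\ge1$ letters. Define
$$Q(a,b)=na^2+mb^2-mnab,\qquad \rho_{a,b}=\sum u^\lambda z^\mu .$$
The sum is over $\lambda\in\mathbb Z^m$ and $\mu\in\mathbb Z^n$ with $\sum\lambda_i=a$, $\sum\mu_j=b$ and $\sum\lambda_i^2+\sum\mu_j^2=ab+1$.

**Theorem 3.**

(a) *If $Q(a,b)>0$, the terms of $\mathbb K$ that involve $W_{a,b}$ sum to $\rho_{a,b}W_{a,b}$.*

(b) *If $mn\le3$, then $\mathbb K=\sum\rho_{a,b}W_{a,b}$, and the sum is finite. If $mn=4$, then*
$$\mathbb K=\sum\rho_{a,b}W_{a,b}+\begin{cases}e_2[U]\,e_2[Z]\,e_2[W_{1,1}]&(m,n)=(2,2),\\ u_1^2\,e_4[Z]\,e_2[W_{1,2}]&(m,n)=(1,4),\\ e_4[U]\,z_1^2\,e_2[W_{2,1}]&(m,n)=(4,1).\end{cases}$$

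(c) *If $mn\ge5$, then $\mathrm{Exp}[\mathbb K/\kappa]$ is not a product of series that each involve only one $W_{a,b}$. Indeed,*
$$[u_1u_2z_1z_2z_3]\,\mathbb K=(\sigma+3)W_{2,3}+W_{1,2}W_{1,1},$$
$$[u_1^2z_1\cdots z_5]\,\mathbb K=(\sigma+4)W_{2,5}+W_{1,3}W_{1,2}.$$

For $m=n=1$ we get $\mathbb K=uzW_{1,1}$, and (3) becomes (1).

For $m=n=2$ the result involves only the operators of [DR] and one Macdonald eigenoperator:
$$\mathcal C(U,Z)=\Big(\prod_{a=1,2,\dots}\nabla^a\,\tilde\Theta(v^a\rho_{a,a+1},v)\,\nabla^{-a}\Big)\ \mathcal D\ \Big(\prod_{b=\dots,2,1}\nabla^{-b}\,\mathcal T_{v^b\rho_{b+1,b}}\nabla^b\Big).$$
Here $\rho_{a,b}=s_{(\lceil a/2\rceil,\lfloor a/2\rfloor)}[U]\,s_{(\lceil b/2\rceil,\lfloor b/2\rfloor)}[Z]$ for $|a-b|=1$, and $\mathcal D$ acts on $\widetilde H_\mu$ by
$$\mathrm{Exp}\Big[UZ\Big(\frac{v-1}M-vB_\mu\Big)+\frac{u_1u_2z_1z_2}{\kappa}\,e_2\big[1+v\kappa(1/M-B_\mu)\big]\Big].$$

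The cases $mn\le3$ can also be reached by iterating five-term relations, and I do not claim them as new. For $mn\ge5$ I do not give a closed formula for every coefficient of $\mathbb K$.

Several ideas come from elsewhere. The form of integrality is the admissibility of Kontsevich–Soibelman [KS] and Mellit [Me]. The reflection in §3 is modelled on that of the tropical vertex [GP]. The map in §4 is a shift homomorphism in the spirit of [FT].

## 2. The elliptic Hall algebra

Let $\mathcal E$ be the $\mathbb Z^2$-graded $\mathbb F[c^{\pm1}]$-algebra with generators $g_x$, for $x=(x_1,x_2)\in\mathbb Z^2\setminus\{0\}$, and the relations below. For primitive $\gamma$ we put $p_k[X_\gamma]=(-1)^{k-1}g_{k\gamma}$.

- **(E1)** Collinear generators commute, except that $[g_{-x},g_x]=k(1-c^{x_1})/p_k[\kappa]$ for $x=k\gamma$ with $x_1>0$.
- **(E2)** Suppose that $\det(x,y)>0$, that $x$ or $y$ is primitive, and that the triangle $0,x,x+y$ has no interior lattice point. If $x+y=k\gamma$, then $[g_y,g_x]=c^{\ell}\,e_k[\kappa X_\gamma]/\kappa$. Here $\ell=\min(-x_1,y_1)$ if $x_1<0<y_1$, and $\ell=0$ otherwise.

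This is the algebra of [SV, §1.1] with parameters $q^{-1},t^{-1}$, central elements $\mathbf c_1=1$ and $\mathbf c_2^{-2}=c$, and $g_x=\mathbf c_2^{\min(x_1,0)}\mathbf u_x$.

A *sector* is a convex cone with rational boundary that contains no two opposite rays. For a sector $C$, let $\mathcal E_C\subset\mathcal E|_{c=1}$ be generated by the $g_x$ with $x\in C$. Write $\mathcal E^>,\mathcal E^<,\mathcal E^\uparrow$ for the algebras of the open right, left and upper half-planes. We use three known facts.

**(F1)** ([BS, §5]; [SV, §1.1].) The monomials with factors in counterclockwise order form a basis of $\mathcal E_C$. So do those in clockwise order. If $C$ is a half-plane with one boundary ray, $\mathcal E_C$ is presented by the relations among its generators. If $C=\{\det(\beta,\cdot)>0\}$ with $\beta$ primitive, then $\mathcal E_C$ is generated by the $g_x$ with $\det(\beta,x)=1$.

If $(0,-1)$ is not interior to $C$, then $C$ lies in a half-plane whose relations do not involve $c$. In that case $g_x\mapsto g_x$ embeds $\mathcal E_C$ in $\mathcal E$.

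**(F2)** ([SV, §§1.1–1.2].) Multiplication gives a linear isomorphism
$$\mathcal E^>\otimes\mathbb F[c^{\pm1}][g_{0,k}:k\ne0]\otimes\mathcal E^<\ \cong\ \mathcal E.$$

**(F3)** ([SV]; [BHMPS, Proposition 3.3.1, Lemma 3.4.1].) The algebra $\mathcal E$ acts on $\Lambda$ with $c=q_3$, and (2) holds. To pass from the conventions of [BHMPS] to ours, transpose the indices and multiply $g_{i,j}$ by $(-1)^j$.

For a polynomial $\phi$ in the alphabets $X_\gamma$ with $\gamma\in C$, let ${:}\phi{:}\in\mathcal E_C$ be obtained by writing each monomial in counterclockwise order. The relations show that $GL_2(\mathbb Z)$ acts on $\mathcal E|_{c=1}$, by automorphisms for determinant $1$ and by anti-automorphisms for determinant $-1$. Both kinds preserve counterclockwise order.

Put $R_\gamma(Y)=\mathrm{Exp}[YX_\gamma]$. If $\det(\beta,\eta)=\pm1$, then (E2) at $c=1$ gives $[g_\eta,g_{k\beta}]=\pm g_{\eta+k\beta}$. Exponentiating,
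$$R_\beta(Y)^{\mp1}\,g_\eta\,R_\beta(Y)^{\pm1}=\sum_{l\ge0}e_l[Y]\,g_{\eta+l\beta}.\tag{4}$$

For $f(\xi)=\sum f_l\xi^l$, let $\Phi_f$ denote the endomorphism of $\mathcal E^\uparrow$ with $g_{i,1}\mapsto\sum f_l\,g_{i+l,1}$. We need it only for products of the following factors, for which it exists:

- $\Phi_{1+z\xi}(y)=R_{1,0}(z)^{-1}yR_{1,0}(z)$ and $\Phi_{1+u/\xi}(y)=R_{-1,0}(u)yR_{-1,0}(u)^{-1}$, by (4).
- $\Phi_{\xi^{\pm1}}$ is the shear $(i,j)\mapsto(i\pm j,j)$.
- A constant $f$ multiplies degree $(i,j)$ by $f^j$.

Clearly $\Phi_{ff'}=\Phi_f\Phi_{f'}$.

## 3. The series $\mathbb K$

Choose $\alpha,\beta$ with $\det(\beta,\alpha)=1$, and identify $W_{a,b}=\kappa X_{a\alpha+b\beta}$. Counterclockwise order is then the order of increasing $a/b$. Define $\mathbb K$ by the following equation in $\mathcal E|_{c=1}$:
$$R_\beta(Z)^{-1}R_\alpha(U)R_\beta(Z)R_\alpha(U)^{-1}={:}\mathrm{Exp}[\mathbb K/\kappa]{:}\tag{5}$$

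The left side lies in the algebra of the closed sector spanned by $\alpha,\beta$. By (4) and (F1), it also lies in the algebras of the open half-planes $\det(\beta,\cdot)>0$ and $\det(\cdot,\alpha)>0$. So only $W_{a,b}$ with $a,b\ge1$ occur.

The grading shows that $\mathbb K$ is balanced. The $SL_2(\mathbb Z)$-action shows that it does not depend on $(\alpha,\beta)$. Its coefficients are symmetric in $q_1,q_2,q_3$ because the relations are.

**Lemma 4.**

(i) *$\mathbb K$ is invariant under $U\leftrightarrow Z$, $W_{a,b}\leftrightarrow W_{b,a}$.*

(ii) *If $Z$ has $n$ letters, then $\mathbb K+UW_{1,0}$ involves no $W_{a,b}$ with $b>na$. It is invariant under the simultaneous substitution*
$$U\mapsto e_n[Z]U,\qquad z_j\mapsto z_j^{-1},\qquad W_{a,b}\mapsto W_{a,na-b}.$$

*Proof.* (i) Rewrite (5) as
$$R_\alpha(U)R_\beta(Z)={:}\mathrm{Exp}[(\mathbb K+UW_{1,0}+ZW_{0,1})/\kappa]{:}\tag{6}$$
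and apply the anti-automorphism exchanging $\alpha$ and $\beta$.

(ii) Take $\alpha=(0,1)$, $\beta=(1,0)$ and $f=\prod(1+z_j\xi)$. Then
$$\Phi_f(R_\alpha(U))={:}\mathrm{Exp}[(\mathbb K+UW_{1,0})/\kappa]{:}.$$
Let $r_k$ be the anti-automorphism $(i,j)\mapsto(kj-i,j)$. Checking on generators gives $r_n\Phi_fr_0=\Phi_{f'}$, where
$$f'=\xi^nf(1/\xi)=e_n[Z]\prod(1+\xi/z_j).$$
Apply both sides to $R_\alpha(U)$, which $r_0$ fixes, and compare ordered expansions. The map $r_n$ sends $W_{a,b}$ to $W_{a,na-b}$, while $\Phi_{f'}(R_\alpha(U))$ involves no negative second index. ∎

**Proof of Theorem 3(a).** We prove the statement for $\mathbb K+UW_{1,0}+ZW_{0,1}$ by induction on $a+b$. It holds for $(1,0)$ and $(0,1)$, since $\rho_{1,0}=U$ and $\rho_{0,1}=Z$.

Let $a,b\ge1$. Since $0<2Q=na(2a-mb)+mb(2b-na)$, Lemma 4(i) lets us assume $2b>na$. Put $b'=na-b<b$. Then $Q(a,b')=Q(a,b)$.

The map $\mu_j\mapsto a-\mu_j$ preserves $\sum\mu_j(\mu_j-a)$. So the substitution in Lemma 4(ii) exchanges $\rho_{a,b}$ and $\rho_{a,b'}$. If $b'\ge0$, the claim follows by induction. If $b'<0$, then $W_{a,b}$ does not occur, and $\rho_{a,b'}=0$ because $ab'+1\le0$. ∎

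For $m=n=1$ this recovers the known pentagon relation
$$R_\beta(z)^{-1}R_\alpha(u)R_\beta(z)R_\alpha(u)^{-1}=R_{\alpha+\beta}(uz).\tag{7}$$

## 4. Proof of the identity (3)

We compute the commutator at $c=0$, where the algebra has extra endomorphisms. We then show that it depends on $c$ only through a scalar.

Write $E_j=g_{1,j}$, $F_j=g_{-1,j}$ and $W=\kappa X_{0,1}$. The relations give, for $k>0$,
$$\begin{gathered}{}[g_{0,\pm k},E_j]=\pm E_{j\pm k},\qquad[g_{0,\pm k},F_j]=\mp F_{j\pm k},\\ [F_i,E_j]=\big(e_{i+j}[W]-c\,e_{-i-j}[\kappa X_{0,-1}]\big)/\kappa .\end{gathered}\tag{8}$$
These suffice to bring any product into the form (F2), and they are polynomial in $c$. Hence
$$\mathcal E_{\rm pol}=\mathcal E^>\otimes\mathbb F[c][g_{0,k}:k\ne0]\otimes\mathcal E^<$$
is a subalgebra containing every $g_x$. Its quotient by $c$ contains the subalgebra
$$\mathcal H=\mathcal E^>\otimes\Lambda[W]\otimes\mathcal E^<,$$
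where $\Lambda[W]$ denotes symmetric functions in $W$. The algebra $\mathcal H$ is presented by its three factors and the relations (8) between them. In it, $[F_i,E_j]=e_{i+j}[W]/\kappa$ for all $i,j$. By (F1) and (F2), $\mathcal E^\uparrow$ embeds in $\mathcal H$.

**Lemma 5.** *For each finite alphabet $Y$ there is an endomorphism $s_Y$ of $\mathcal H$, after extending scalars, that fixes $\mathcal E^<$ and satisfies*
$$s_Y(E_j)=\sum_le_l[Y]E_{j-l},\qquad s_Y(f[W])=f[W+Y].$$

*Proof.* On $\mathcal E^>$ this is $y\mapsto R_{0,-1}(Y)^{-1}yR_{0,-1}(Y)$, by (4). It shifts each $g_{0,k}$ by a scalar, so it respects the first two relations of (8). It respects the last because $\sum_le_l[Y]e_{i+j-l}[W]=e_{i+j}[W+Y]$. ∎

Put
$$T=R_{-1,0}(U),\qquad P=R_{1,0}(Z),\qquad D=R_{0,1}(v),\qquad\vartheta=DPD^{-1}.$$
On $\Lambda$, the element $D$ acts as $\mathrm{Exp}[v/M]\Delta_v$. So $T$ and $\vartheta$ act as $\mathcal T_U$ and $\tilde\Theta(Z,v)$. Replacing $\Delta_v$ by $D$, we regard $\mathcal N_v$ as taking values in $\mathcal E^\uparrow[v]$.

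By (4), $DE_jD^{-1}=E_j+vE_{j+1}$. Hence $s_{1/v}(E_j)=v^{-1}DE_{j-1}D^{-1}$. Since the $E_j$ generate $\mathcal E^>$,
$$s_{1/v}(f[X_{i,j}])=D\,f[v^{-i}X_{i,j-i}]\,D^{-1}\qquad(i>0).$$

Let $\tilde s$ be the scaling $g_{i,j}\mapsto v^jg_{i,j}$ followed by $s_{1/v}$. Take $\alpha=(-1,0)$ and $\beta=(1,1)$, so that $a\alpha+b\beta=(b-a,b)$. Then
$$\tilde s(R_\alpha(U))=T,\qquad\tilde s(R_\beta(Z))=\vartheta,\qquad\tilde s({:}\phi{:})=\mathcal N_v\phi .\tag{9}$$
Applying $\tilde s$ to (5) gives
$$\vartheta^{-1}T\vartheta T^{-1}=\mathcal N_v\mathrm{Exp}[\mathbb K/\kappa]\quad\text{in }\mathcal H.\tag{10}$$

Now work in $\mathcal E_{\rm pol}$. By (E1),
$$TP=\mathrm{Exp}[(1-c)UZ/\kappa]\,PT.\tag{11}$$
Write $\vartheta=PJ$, with $J=(P^{-1}DP)D^{-1}$. By (4), both $J$ and $G=J^{-1}(TJT^{-1})$ have coefficients in the $\mathbb F$-algebra $\mathcal E^\uparrow$. By (11),
$$\vartheta^{-1}T\vartheta T^{-1}=\mathrm{Exp}[(1-c)UZ/\kappa]\,G.$$
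Set $c=0$ and compare with (10). Since $\mathcal E^\uparrow$ embeds in $\mathcal H$, we get $G=\mathcal N_v\mathrm{Exp}[(\mathbb K-UZ)/\kappa]$. Setting $c=q_3$ and acting on $\Lambda$ gives (3). ∎

## 5. Integrality and uniqueness

Put $S=-M$ and $\langle f,g\rangle_S=\langle f[SX],g\rangle$. A series is *admissible* if it equals $\mathrm{Exp}[L/S]$, where $L$ has no constant term and has Schur coefficients in $A$. The *kernel* of an operator $G$ is $\mathcal K_G[X,Y]=G\,\mathrm{Exp}[XY/S]$, with $G$ acting on $X$.

We use two theorems of Mellit, stated in [Me, §§1.1–1.2].

**(M1)** Consider an admissible series in two alphabets and further variables. Suppose it equals $1$ when the further variables vanish, and has finitely many terms of each degree in them. Then contracting the two alphabets with $\langle\ ,\ \rangle_S$ gives an admissible series.

**(M2)** The kernel of $\nabla$ is admissible.

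Our choice of $A$ causes no difficulty. Negative powers of $q,t$ can be cleared, up to any given degree, by rescaling the further variables. The coefficients are integers because all the series lie over the $\lambda$-ring $\mathbb Z[[q,t]][1/qt]$. For (M2) this uses that $\nabla$ preserves $\Lambda_{\mathbb Z[q,t]}$ [BGHT]. The kernel of $\nabla^{-1}$ is also admissible, since $f[X;q,t]\mapsto f[-X;q^{-1},t^{-1}]$ conjugates $\nabla$ to $\nabla^{-1}$.

Consider power series $G$ in auxiliary variables whose coefficients are finite sums of homogeneous operators, and whose constant term preserves degree and fixes $1$. Call $G$ *good* if $\mathcal K_G$ is admissible. The kernel of a product is the contraction of the kernels. So products of good operators are good, by (M1).

The *symbol* of an operator $y$ is $\mathrm{sym}(y)=\mathrm{Exp}[-XY/S]\,\mathcal K_y$. Call $y$ *integral* if its symbol has Schur coefficients in $A$. Finally put $V_\gamma=SX_\gamma$, so that $f[V_{1,0}]$ is multiplication by $f[X]$.

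**Lemma 6.** *Let $C$ be the open upper half-plane together with the ray through $(1,0)$. Suppose $y={:}\phi{:}\in\mathcal E_C$ is $\mathbb Z^2$-homogeneous and acts as an integral operator. Then $\phi$ is an $A$-linear combination of products $\prod_\gamma s_{\lambda^\gamma}[V_\gamma]$.*

*Proof.* We first list operations that preserve integrality.

1. Taking homogeneous components of an operator, or multiplying on the left by a Schur function.
2. Conjugating by $R_{-1,0}(u)^{\pm1}$ or $R_{1,0}(z)^{\pm1}$ and extracting a coefficient. On symbols these conjugations are the substitutions $X\mapsto X\pm u$ and $Y\mapsto Y\mp z$.
3. Applying the shear $\tau:(i,j)\mapsto(i+j,j)$ to an element of $\mathcal E_C$ of second degree $j$, or applying $\tau^{-1}$ to such an element of $\mathcal E^\uparrow$. Indeed, $\tau y$ is the coefficient of $z^j$ in $R_{1,0}(z)^{-1}yR_{1,0}(z)$, and $\tau^{-1}y$ is the coefficient of $u^j$ in $\Phi_{1+u/\xi}(y)$.
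4. Replacing a homogeneous $y$ by $\nabla^{-1}y\nabla$. The operator $G=1+sy/S+\cdots$ with kernel $\mathrm{Exp}[(XY+s\,\mathrm{sym}(y))/S]$ is good. Hence so is $G'=\nabla^{-1}G\nabla$, and the coefficient of $s$ in $S\,\mathrm{Log}\,\mathcal K_{G'}$ is $\mathrm{sym}(\nabla^{-1}y\nabla)$.

We use induction on the number of rays occurring in $\phi$. If there are none, $y$ is a scalar and the claim is clear. Otherwise let $(a,b)$ be the first ray in counterclockwise order.

Suppose $b>0$. Then $y\in\mathcal E^\uparrow$, and a power of $\tau$ arranges $0<a\le b$. Now every ray $(i,j)$ of $\phi$ has $j\ge i$. Operation 4, which is the shear $(i,j)\mapsto(i,j-i)$, therefore keeps $y$ in $\mathcal E_C$ and lowers $b$. These shears only relabel the alphabets of $\phi$. Repeating, we may assume that the first ray is $(1,0)$.

Write $y=\sum_\lambda s_\lambda[X]\,y_\lambda$. The $y_\lambda\in\mathcal E^\uparrow$ are homogeneous, have a common second degree, and involve fewer rays. Conjugating by $R_{-1,0}(1)$ gives the finite sum
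$$\sum s_\lambda[X+1]\,\Phi_{1+1/\xi}(y_\lambda).$$
Next conjugate by $R_{1,0}(1)$, which converges degree by degree and inverts $\Phi_{1+\xi}$. Since $(1+1/\xi)/(1+\xi)=1/\xi$, the result is $\sum s_\lambda[X+1]\,\tau^{-1}y_\lambda$. Applying $\tau$, we find that $\sum s_\lambda[X+1]\,y_\lambda$ is integral.

Its homogeneous components are $\sum_\lambda(h_k^\perp s_\lambda)\,y_\lambda$. Iterating and using the Jacobi–Trudi identity, we see that
$$y_\mu+\sum_{|\lambda|>|\mu|}s_{\lambda/\mu}[X]\,y_\lambda$$
is integral for every $\mu$. By descending induction on $|\mu|$, each $y_\mu$ is integral. The induction on rays now applies to each $y_\mu$. ∎

**Uniqueness in Theorem 1.** If a homogeneous $y\in\mathcal E^\uparrow$ acts as zero, then all its $\mathbb F$-multiples are integral, so $y=0$ by Lemma 6. If $\phi$ has weight $(i,j)$, then by (9) the coefficient of $v^j$ in $\mathcal N_v\phi$ is ${:}\phi{:}$. So $\mathcal N_v$, as a map to operators, is injective on each weight space. ∎

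**Integrality in Theorem 1.** Take $\beta=(1,0)$ and $\alpha=(1,1)$. The operators $R_\beta(w)^{\pm1}$ are good by inspection, and $R_\alpha(w)^{\pm1}=\nabla R_\beta(w)^{\pm1}\nabla^{-1}$ are good by (M2).

Every primitive $\gamma$ between $\beta$ and $\alpha$ arises by repeatedly adding unimodular pairs, as in the Stern–Brocot tree. So (7) shows that all $R_\gamma(w)^{\pm1}$ are good. Taking products over the letters, $R_\gamma(Y)$ is good for any alphabet $Y$.

Let $\Psi$ be a balanced admissible series in $U,Z$ and finitely many of these $V_\gamma$. Then ${:}\Psi{:}$ is obtained by contracting $\Psi$, one alphabet at a time, with the ordered product
$$\prod_\gamma R_\gamma(Y_\gamma)=\prod_\gamma\mathrm{Exp}[Y_\gamma V_\gamma/S].$$
The finiteness hypothesis of (M1) holds because $\Psi$ is balanced and each $\gamma$ has positive first coordinate. Hence ${:}\Psi{:}$ is good.

Write the good operator $G=R_\alpha(U)R_\beta(Z)$ as ${:}\mathrm{Exp}[L/S]{:}$, with $L$ expanded in the $V_\gamma$. Let $L_N$ be its part of total degree $N$ in $U,Z$. Assume inductively that $L_{<N}$ has coefficients in $A$. Then $G'={:}\mathrm{Exp}[L_{<N}/S]{:}$ is good. Therefore
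$$\mathcal K_G/\mathcal K_{G'}=1+\mathrm{sym}({:}L_N{:})/S+(\text{terms of degree}>N\text{ in }U,Z)$$
is admissible. So the coefficient of each monomial in $U,Z$ in ${:}L_N{:}$ is an integral operator. Each such coefficient is $\mathbb Z^2$-homogeneous, and Lemma 6 shows that $L_N$ has coefficients in $A$.

Since $\kappa/S=1-q_3$, equation (6) gives
$$\mathbb K+UW_{1,0}+ZW_{0,1}=(1-q_3)\,L\big|_{V_{a\alpha+b\beta}=W_{a,b}/(1-q_3)}.$$
So each Schur coefficient of $\mathbb K$ lies in $A[(1-q_3^k)^{-1}:k\ge1]$. By symmetry in $q_1,q_2,q_3$, it also lies in $A[(1-q_1^k)^{-1}:k\ge1]$. The two families of denominators are coprime in the unique factorization domain $A$. Hence the coefficient lies in $A$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $\pi:\mathcal H\to\Lambda[W]$ be the projection with kernel $\mathcal E^>_+\mathcal H+\mathcal H\mathcal E^<_+$, where the subscript denotes the augmentation ideal. It is a map of $\Lambda[W]$-bimodules and commutes with $s_Y$. From (6) and (9),
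$$\pi\big(TR_{1,1}(Z)\big)=\mathrm{Exp}\big[\mathbb D[U,Z,W]/\kappa\big],\qquad\pi(T\vartheta)=\mathrm{Exp}\big[\mathbb D[U,Z,1+vW]/\kappa\big].\tag{12}$$

**Part (a).** We first show that, in $\mathcal H$, the series $T$ commutes with each $g_x$ with $x_1>0>x_2$.

Let $C$ be the open lower half-plane together with the ray through $(-1,0)$. Expand $[g_{-k,0},g_x]\in\mathcal E_C$ in clockwise monomials. These are in the triangular form (F2). By (8), the $\mathcal E^>$-factor of each has first degree less than $x_1$.

By (E2) and (F1), the assignment $g_y\mapsto c^{-\max(y_1,0)}g_y$ is a homomorphism $\mathcal E_C\to\mathcal E$. Applying it to the expansion and multiplying by $c^{x_1}$ gives $[g_{-k,0},g_x]\in c\,\mathcal E_{\rm pol}$. This proves the claim.

Let $\varepsilon$ be $\pi$ followed by setting $W=0$. By (12),
$$\mathrm{Exp}\big[\mathbb D[U,Z,Y]/\kappa\big]=\varepsilon\big(T\,s_Y(R_{1,1}(Z))\big).$$
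Now $s_Y(R_{1,1}(Z))=R_{0,-1}(Y)^{-1}R_{1,1}(Z)R_{0,-1}(Y)$. Expand this by (5), with $\alpha=(1,1)$, $\beta=(0,-1)$ and the alphabets $(Z,Y)$ in place of $(U,Z)$. Each ordered monomial has the form $y_-\,f[\kappa X_{1,0}]\,y_+$, where $y_-$ and $y_+$ involve rays below and above the horizontal axis.

If $y_-\ne1$, then $y_-$ commutes past $T$, and the term is killed by $\pi$. If $y_-=1$ and $y_+\ne1$, the term has positive second degree and is killed by $\varepsilon$.

The remaining monomials sum to $\mathrm{Exp}\big[\mathbb D[Z,Y,\kappa X_{1,0}]/\kappa\big]$. By (E1) at $c=0$, we have $\varepsilon(Tf[\kappa X_{1,0}])=f[U]$. Hence $\mathbb D[U,Z,Y]=\mathbb D[Z,Y,U]$. Together with Lemma 4(i), this proves (a).

**Part (b).** Take $U,Z$ finite and put $\Gamma=P^{-1}TDT^{-1}P$. By (11), $T\vartheta=\mathrm{Exp}[UZ/\kappa]\,P\,\Gamma\,TD^{-1}$ in $\mathcal H$. Since $D=\mathrm{Exp}[vW/\kappa]$, equation (12) gives
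$$\kappa\,\mathrm{Log}\,\pi(\Gamma)=\mathbb D[U,Z,1+vW]-UZ+vW.\tag{13}$$
At $v=0$ this says $\mathbb D[U,Z,1]=UZ$. In particular $d=1$ when $N=1$.

On the other hand,
$$\Gamma=\sum_{k\ge0}\Phi_f(h_k[X_{0,1}]),\qquad f=v\prod_i(1+u_i/\xi)\prod_j(1+z_j\xi).\tag{14}$$
The Laurent polynomial $f$ is fixed by the involution
$$(u_1,z_1,v)\longmapsto(1/z_1,\ 1/u_1,\ vu_1z_1).$$
Each power of $v$ in $\Gamma$ has a polynomial coefficient in the $u_i,z_j$, so the substitution is legitimate. It commutes with $\mathrm{Log}$, so it fixes the right side of (13).

Write $W=w_2+w_3+\cdots$. To an integer triple $(\lambda,\mu,\nu)$ with common sum $N$, attach the monomial $u^\lambda z^\mu\prod_{i\ge2}(vw_i)^{\nu_i}$. The involution changes the exponents of $u_1$ and $z_1$ to $N-\nu_1-\mu_1$ and $N-\nu_1-\lambda_1$. This is exactly the move in (b).

The coefficient of this monomial in (13) is $d(\lambda,\mu,\nu)$, except for the monomials $u_iz_j$ and $vw_i$. These exceptions and their images all have $N\le1$. This proves (b).

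**Part (c).** The quantity $\chi=\sum\lambda_i^2+\sum\mu_i^2+\sum\nu_i^2-N^2$ is preserved by the move in (b). Sort the three compositions decreasingly. If $N\ge2$ and $\lambda_1+\mu_1+\nu_1>N$, apply the move, which lowers $N$, and repeat. The process ends in one of three ways:

- An entry becomes negative. Then $d=0$.
- We reach $N=1$. Then $d=1$ and $\chi=2$.
- We reach $\lambda_1+\mu_1+\nu_1\le N$. Then $\chi\le N(\lambda_1+\mu_1+\nu_1)-N^2\le0$.

So $\chi>2$ forces $d=0$. ∎

**Remark.** Place $N$ at the centre of a star with three legs. Put $N-\lambda_1,\ N-\lambda_1-\lambda_2,\dots$ along one leg, and do the same for $\mu$ and $\nu$. Adjacent transpositions and the move in (b) are then the simple reflections. The process above is the usual test for roots [Ka, Ch. 5]. Thus $\mathbb D$ is supported on positive roots, and $d=1$ on every real root with $N\ge1$.

## 7. Proof of Theorem 3(b) and (c)

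**Part (b).** By Cauchy–Schwarz, $\rho_{a,b}\ne0$ implies $Q(a,b)\le mn$. For $mn\le3$ the form $Q$ is positive definite, so the claim follows from (a).

For $mn=4$, the form $Q$ is positive except on one ray. By (a), the alphabet of that ray never occurs in a term together with another $W_{a,b}$. It remains to find the terms in that alphabet alone.

For $(m,n)=(2,2)$ the ray is $(1,1)$, so we need $\mathbb D$. Here $\sum\lambda_i^2+\sum\mu_i^2\ge N^2$ and $\sum\nu_i^2\ge N$. Theorem 2(c) forces $N\le2$. For $N=2$ it forces all three compositions to sort to $(1,1)$, and then $d=1$ by Theorem 2(b). Therefore
$$\mathbb D=UZW+e_2[U]e_2[Z]e_2[W].\tag{15}$$
Since $\rho_{1,1}=UZ$, this is the stated formula.

For $(m,n)=(1,4)$ the ray is $(1,2)$. Keep two-letter alphabets $U,Z$, and put
$$u'=vu_1u_2,\qquad Z'=z_1+z_2+u_1^{-1}+u_2^{-1}.$$
These five monomials are algebraically independent. In (14) we have $f=u'\xi^{-2}\prod_{j=1}^4(1+z_j'\xi)$. Hence
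$$\Gamma=R_\beta(Z')^{-1}R_\alpha(u')R_\beta(Z'),\qquad\alpha=(-2,1),\quad\beta=(1,0).$$
Since $\alpha+2\beta=(0,1)$, the left side of (13) is the $W_{1,2}$-part of $\mathbb K$ for the alphabets $(u',Z')$. By (13) and (15), it equals
$$v\big(1+UZ+e_2[U]e_2[Z]\big)W+v^2e_2[U]e_2[Z]e_2[W]=u'e_2[Z']\,W+u'^2e_4[Z']\,e_2[W].$$
Since $\rho_{1,2}=u'e_2[Z']$, this is the stated formula. The case $(4,1)$ follows from Lemma 4(i).

**Part (c).** Put $y_j=g_{\alpha+j\beta}=W_{1,j}/\kappa$ and $\partial=[\,\cdot\,,g_\beta]$, so that $\partial y_j=y_{j+1}$. By (E2),
$$[y_1,y_2]=g_{2\alpha+3\beta}=\partial g_{2\alpha+2\beta},\qquad[y_0,y_2]=\frac\kappa2\,y_1^2+\frac{p_2[\kappa]}{2\kappa}\,g_{2\alpha+2\beta}.$$
Apply $\partial$ to the second relation, and use $\kappa+p_2[\kappa]/\kappa=2+2\sigma$. After replacing $\alpha$ by $\alpha+j\beta$, we get
$$[y_j,y_{j+3}]=\kappa\,y_{j+2}y_{j+1}+\sigma\,g_{2\alpha+(2j+3)\beta}.\tag{16}$$

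We extract two coefficients of
$$R_\beta(Z)^{-1}R_\alpha(U)R_\beta(Z)={:}\mathrm{Exp}[(\mathbb K+UW_{1,0})/\kappa]{:}.$$
By (4), the coefficient of $u_1$ is $\eta=\sum e_j[Z]y_j$, and that of $u_1u_2$ is $\eta^2$. So the coefficient of $u_1u_2$ in $\mathbb K/\kappa$ is the ordered expansion of
$$\eta^2-{:}\eta^2{:}=\sum_{i<j}e_i[Z]e_j[Z]\,[y_i,y_j].$$
Its coefficient of $z_1z_2z_3$ is
$$[y_0,y_3]+3[y_1,y_2]=\kappa y_2y_1+(\sigma+3)g_{2\alpha+3\beta}.$$
Multiplying by $\kappa$ gives the first formula in (c).

By (7), $\partial h_2[X_\alpha]=y_1y_0$. Using (16), the coefficient of $u_1^2z_1\cdots z_5$ is
$$\partial^4(y_1y_0)=y_5y_0+5y_4y_1+(10+\kappa)y_3y_2+(\sigma+4)g_{2\alpha+5\beta}.$$
Taking $\mathrm{Log}$ subtracts the coefficient of $z_1\cdots z_5$ in $\tfrac12{:}\eta^2{:}$, which is $y_5y_0+5y_4y_1+10y_3y_2$. This gives the second formula.

If $mn\ge5$, then $(m,n)$ is componentwise at least one of $(2,3)$, $(3,2)$, $(1,5)$, $(5,1)$. By the two formulas and Lemma 4(i), $\mathbb K$ has a term involving two different alphabets $W_{a,b}$. The plethystic logarithm of a product of one-alphabet series has no such term. ∎

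## References

- [BCS] J.-E. Bourgine, L. Cassia, A. Stoyan, *Generalized Macdonald functions and quantum toroidal gl(1) algebra*, arXiv:2508.19704.
- [BGHT] F. Bergeron, A. Garsia, M. Haiman, G. Tesler, *Identities and positivity conjectures for some remarkable operators in the theory of symmetric functions*, Methods Appl. Anal. 6 (1999).
- [BHMPS] J. Blasiak, M. Haiman, J. Morse, A. Pun, G. Seelinger, *A shuffle theorem for paths under any line*, Forum Math. Pi 11 (2023); arXiv:2102.07931.
- [BS] I. Burban, O. Schiffmann, *On the Hall algebra of an elliptic curve, I*, Duke Math. J. 161 (2012).
- [DIIP] M. D'Adderio, G. Interdonato, A. Iraci, R. Pagaria, *Leaving the Hall: explicit formulas for Neguț operators*, arXiv:2608.14836.
- [DR] M. D'Adderio, M. Romero, *New identities for Theta operators*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2012.06402.
- [ELPS] T. Ekholm, P. Longhi, S. Park, V. Shende, *Skein traces from curve counting*, arXiv:2510.19041.
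- [FT] M. Finkelberg, A. Tsymbaliuk, *Multiplicative slices, relativistic Toda and shifted quantum affine algebras*, Progr. Math. 330 (2019).
- [GM] A. Garsia, A. Mellit, *Five-term relation and Macdonald polynomials*, J. Combin. Theory Ser. A 163 (2019).
- [GP] M. Gross, R. Pandharipande, *Quivers, curves, and the tropical vertex*, Port. Math. 67 (2010).
- [Hu] M. Hu, *A proof of the pentagon relation for skeins*, arXiv:2401.10817.
- [Ka] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge Univ. Press, 1990.
- [KS] M. Kontsevich, Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011).
- [Me] A. Mellit, *Integrality of Hausel–Letellier–Villegas kernels*, Duke Math. J. 167 (2018); arXiv:1605.01299.
- [RW] M. Romero, J. J. Wen, *Five-term relations for wreath Macdonald polynomials and tableau formulas for Pieri coefficients*, arXiv:2505.15606.
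- [SV] O. Schiffmann, E. Vasserot, *The elliptic Hall algebra and the K-theory of the Hilbert scheme of* $\mathbb A^2$, Duke Math. J. 162 (2013); arXiv:0905.2555.
- [Ze] Y. Zenkevich, *On pentagon identity in Ding–Iohara–Miki algebra*, arXiv:2112.14687.
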